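\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, geometry, enumerate}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On social welfare orders satisfying anonymity and an arbitrary coalitional Pareto axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalitional Pareto axiom for infinite utility streams lists the sets of generations whose gain, when nobody loses, forces a strict social preference. For every such axiom and every infinite set $Y\subset\R$ of one-period utilities, we show that an anonymous social welfare function satisfying the axiom exists if and only if all the listed sets are cofinite and $Y$ contains no copy of the integers. Whenever this condition fails, the existence of an anonymous social welfare order satisfying the axiom is equivalent, assuming only dependent choice, to the existence of an anonymous and fully Paretian order on $\R^{\N}$. Thus representability and constructibility coincide on all infinite domains. On finite domains every bound on $|Y|$ occurs as the exact threshold for representability, and neither of the two properties implies the other.

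\noindent\emph{Keywords:} \texttt{Anonymity,}\; \texttt{Eventual domination,}\; \texttt{Non-Ramsey set,}\; \texttt{Pareto axioms,}\; \texttt{Social welfare order.}

\noindent\emph{Journal of Economic Literature} Classification Numbers: \texttt{D60,}\; \texttt{D70,}\; \texttt{D90.}
\end{abstract}

\section{Introduction}

A planner who ranks infinite utility streams is usually asked to respect two principles. \emph{Anonymity} says that exchanging the utilities of two generations is a matter of indifference. A \emph{Pareto} axiom says that a change is a strict improvement if it harms nobody and benefits enough generations. Whether the two can be met by a real-valued function, or at least by a ranking that can be written down, depends on the meaning of ``enough'' and on the set $Y\subset\R$ of feasible one-period utilities.

\citet{dlr2021} take ``enough'' to mean a set of asymptotic density one. They prove that a social welfare function then exists exactly when $Y$ is finite, and that for infinite $Y$ any social welfare order yields a non-Ramsey set. We let ``enough'' mean membership in an arbitrary family $\F$ of sets of generations, and obtain three results.

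First, density plays no role in the impossibility. On an infinite domain, sensitivity to a \emph{single} coalition that omits infinitely many generations rules out an anonymous social welfare function, however sparse the omitted generations are. This settles the representation problem for every $\F$ and every infinite $Y$. We also list all the domain restrictions that such axioms can produce (Theorem \ref{T1}).

Second, we find the exact strength of the corresponding existence statements for orders. In each of these impossible cases, an anonymous order satisfying the given axiom can be converted explicitly into an anonymous order on all of $\R^{\N}$ satisfying the full Pareto axiom (Theorem \ref{T2}). On an infinite domain, therefore, weakening the Pareto axiom either produces a formula or leaves the construction problem exactly as hard as it was.

Third, the natural conjecture that representability and constructibility coincide for all $\F$ and all $Y$ is false. Both implications fail for $Y=\{0,1\}$ (Theorem \ref{T3}).

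\subsection{Historical background and latest developments}

\citet{diamond1965} found that anonymity and Pareto are incompatible with sup-metric continuity, and \citet{basu2003} found that they are incompatible with a numerical representation once $|Y|\geq2$. Subsequent work has examined weaker axioms one at a time, as Table \ref{tab1} records. The most recent step is due to \citet{dl2026}. Answering a question of \citet{dlr2021}, they show that almost weak Pareto, which requires a gain for all but finitely many generations, leads to the same domain restriction as weak Pareto. Theorem \ref{T1} shows that their axiom is the strongest coalitional axiom that an anonymous function can satisfy on any infinite domain.

\begin{table}[h!]
\caption{Domains admitting an anonymous social welfare function}\label{tab1}
\centering
\begin{tabular}{l l l}
\hline\hline
Efficiency axiom & Domains & Source\\ \hline
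Pareto & $|Y|=1$ & \citet{basu2003}\\
Infinite Pareto & $|Y|=1$ & \citet{crespo2009}\\
Upper asymptotic Pareto & $|Y|=1$ & \citet{dlr2020}\\
Lower asymptotic Pareto & $Y$ finite & \citet{petri2019}\\
Asymptotic density-one Pareto & $Y$ finite & \citet{dlr2021}\\
Almost weak Pareto & no copy of $\Z$ & \citet{dl2026}\\
Weak Pareto & no copy of $\Z$ & \citet{dm2011}\\
\hline\hline
\end{tabular}
\end{table}

If no representation is demanded, anonymous Paretian orders exist by Szpilrajn's lemma \citep{svensson1980}. That some choice is needed has been shown by deriving irregular sets from such orders, as in Table \ref{tab2}. These results are implications in one direction. \citet{dl2020} arrange several of them in a diagram and ask which can be reversed. Corollary \ref{C1} below reverses the implication from Pareto to infinite Pareto, and shows that the existence statements in all the rows of Table \ref{tab2} are equivalent to one another. The different question of how equitable orders compare with free ultrafilters is studied by \citet{serafin2024} and \citet{fs2026}.

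\begin{table}[h!]
\caption{Known consequences of an anonymous social welfare order}\label{tab2}
\centering
\begin{tabular}{l l l l}
\hline\hline
Efficiency axiom & $Y$ & Set obtained & Source\\ \hline
Infinite Pareto & $\{0,1\}$ & non-Ramsey & \citet{lauwers2010}\\
Infinite Pareto & $\{0,1\}$ & no Baire property & \citet{dl2020}\\
Upper asymptotic Pareto & $\{0,1\}$ & non-Ramsey & \citet{dlr2020}\\
Density-one Pareto & infinite & non-Ramsey & \citet{dlr2021}\\
Weak Pareto & $[0,1]$ & non-measurable & \citet{zame2007}\\
Weak Pareto & $\Z$ & non-Ramsey & \citet{dubey2011}\\
\hline\hline
\end{tabular}
\end{table}

Section \ref{S2} fixes notation and axioms. Section \ref{S3} treats representation and Section \ref{S4} treats construction. Section \ref{S5} states what remains open. The longer proofs are in the Appendix.

\section{Preliminaries}\label{S2}

We write $\N=\{1,2,\dots\}$. ``Almost all'' means all but finitely many. For $x,y\in\R^{\N}$, $x\leq y$ means that $x_t\leq y_t$ for all $t$. For $A,B\subset\N$, $A\subset^*B$ means that $A\setminus B$ is finite. Subsets of $\N$ are identified with points of the compact space $\{0,1\}^{\N}$. A \emph{perfect} set is non-empty, closed and without isolated points. A \emph{copy of $\Z$} is a set of reals order isomorphic to the integers.

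\emph{Eventual domination} is the strict partial order on $\N^{\N}$ given by $f<^*g$ if $f(n)<g(n)$ for almost all $n$. We often restrict it to
\[
K=\{f\in\N^{\N}: f(n)\leq n^2+1\text{ for all }n\}.
\]

We work in Zermelo--Fraenkel set theory with dependent choice (ZF+DC). The full axiom of choice is assumed only where we say so.

\subsection{Social welfare relations}

Fix a non-empty $Y\subset\R$ and let $X=Y^{\N}$. A \emph{social welfare order} is a complete and transitive relation $\precsim$ on $X$, with strict part $\prec$ and symmetric part $\sim$. A \emph{social welfare function} is a map $W:X\to\R$. It satisfies an axiom if the order defined by $W(x)\leq W(y)$ does. A \emph{finite permutation} of $x$ is a stream obtained by rearranging finitely many of its coordinates.

\subsection{Equity and efficiency axioms}

A \emph{coalition family} is a non-empty family $\F$ of non-empty subsets of $\N$ that is closed under supersets. The coalition family \emph{generated} by a family $\cG$ consists of all supersets of members of $\cG$.

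\begin{definition}
\emph{Anonymity}: $x\sim x'$ whenever $x'$ is a finite permutation of $x$.
\end{definition}

\begin{definition}
\emph{$\F$-Pareto}: $x\prec y$ whenever $x\leq y$ and $\{t:x_t<y_t\}\in\F$.
\end{definition}

An order or function satisfying both axioms is called \emph{$\F$-ethical}. The seven axioms of Table \ref{tab1} correspond, in order, to the non-empty sets, the infinite sets, the sets of positive upper density, the sets of positive lower density, the sets of density one, the cofinite sets, and $\{\N\}$.

The following relation collects the strict comparisons forced by the axioms. Write $x\sqsubset y$ if there are finite permutations $x'$ of $x$ and $y'$ of $y$ such that $x'\leq y'$ and $\{t:x'_t<y'_t\}\in\F$. An anonymous order is $\F$-ethical exactly when $x\sqsubset y$ implies $x\prec y$.

The relation $\sqsubset$ is irreflexive, since two finite permutations of one stream eventually have equal partial sums. It is also transitive: if $x',y'$ witness $x\sqsubset y$ and if $y\sqsubset z$, then some finite permutation $z'$ of $z$ satisfies $y'\leq z'$, and $x',z'$ witness $x\sqsubset z$.

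\section{Social welfare functions satisfying $\F$-Pareto and anonymity}\label{S3}

\subsection{Possibility results}

The first lemma is the existence theorem of \citet{dl2026}. The Appendix gives a short proof which, like theirs, counts the generations on either side of each utility level.

\begin{lemma}[\citealp{dl2026}]\label{L1}
Suppose that every member of $\F$ is cofinite and that $Y$ contains no copy of $\Z$. Then there is an $\F$-ethical social welfare function, given by formula \eqref{W1} in the Appendix.
\end{lemma}

For finite domains we use a variant of the bounded chain condition of \citet{ht1948}. Call a family $\cG$ of subsets of $\N$ \emph{$k$-bounded} if there is an $m$ such that every list of $m$ members of $\cG$, repetitions allowed, has $k$ entries with infinite intersection.

\begin{lemma}\label{L2}
Suppose that $|Y|\leq k$ and that $\F$ is generated by $\bigcup_{j\in\N}\cG_j$, where each $\cG_j$ is $k$-bounded. Then there is an $\F$-ethical social welfare function, given in terms of the $\cG_j$ by formula \eqref{W2} in the Appendix.
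\end{lemma}

\begin{remark}\label{R1}
The sets of lower density greater than $1/j$ form a $k$-bounded family, with $m=kj$. Indeed, if no $k$ entries of a list have infinite intersection, then almost every $t$ lies in at most $k-1$ entries, so the lower densities sum to at most $k-1$. Lemma \ref{L2} thus recovers the possibility result of \citet{petri2019}.
\end{remark}

\subsection{Impossibility results}

\begin{definition}
The pair $(\F,Y)$ \emph{codes eventual domination} if there is a map $\Phi:K\to Y^{\N}$ such that $f<^*g$ implies $\Phi(f)\sqsubset\Phi(g)$.
\end{definition}

\begin{lemma}\label{L3}
The pair $(\F,Y)$ codes eventual domination in each of the following cases.
\begin{enumerate}[(a)]
\item $Y$ is infinite and some member of $\F$ has infinite complement.
\item $Y$ contains a copy of $\Z$.
\item $|Y|\geq k\geq2$ and $\F$ contains a perfect set $\cC$, any $k$ distinct members of which have finite intersection.
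\end{enumerate}
\end{lemma}

\begin{lemma}\label{L4}
If $(\F,Y)$ codes eventual domination, there is no $\F$-ethical social welfare function on $Y^{\N}$.
\end{lemma}

\begin{example}\label{E1}
Fix $k\geq1$. Label the generations by the pairs $(n,D)$ with $D\subset\{0,1\}^n$ and $|D|\leq k$. For $p\in\{0,1\}^{\N}$ let
\[
T^k_p=\{(n,D):(p_1,\dots,p_n)\in D\}.
\]
The map $p\mapsto T^k_p$ is continuous and injective, so its range is perfect. Any $k$ of these sets have infinite intersection, and any $k+1$ distinct ones have finite intersection. By Lemmas \ref{L2}, \ref{L3}(c) and \ref{L4}, the coalition family they generate admits an ethical social welfare function if and only if $|Y|\leq k$.
\end{example}

\begin{example}\label{E2}
The sets $T^1_p\subset\N$ are infinite and have pairwise finite intersections. Hence Lemma \ref{L3}(c) applies with $k=2$ in two further situations. If $\F$ has a finite member $S$, use the sets $S\cup T^1_p$. If $\F$ contains all sets of upper density one, use the sets $\bigcup_{n\in T^1_p}\big((n!,(n+1)!]\cap\N\big)$.
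\end{example}

\begin{theorem}\label{T1}
Let $\F$ be any coalition family.
\begin{enumerate}[(i)]
\item If every member of $\F$ is cofinite, an $\F$-ethical social welfare function on $Y^{\N}$ exists if and only if $Y$ contains no copy of $\Z$.
\item Otherwise there is $\kappa(\F)\in\N\cup\{\infty\}$ such that an $\F$-ethical social welfare function on $Y^{\N}$ exists if and only if $Y$ is finite and $|Y|\leq\kappa(\F)$.
\end{enumerate}
Every value of $\kappa$ occurs. If in case (ii) $\F$ is closed under finite intersections, then $\kappa(\F)=1$ when $\F$ has a finite member, and $\kappa(\F)=\infty$ when it has none.
\end{theorem}

\begin{proof}
Part (i), which is contained in \citet{dm2011} and \citet{dl2026}, follows from Lemmas \ref{L1}, \ref{L3}(b) and \ref{L4}. In case (ii), Lemmas \ref{L3}(a) and \ref{L4} exclude every infinite $Y$. The admissible domains include the singletons and are closed under non-empty subsets and order isomorphisms, which gives $\kappa(\F)$. Example \ref{E1} and Remark \ref{R1} realize all values. If $\F$ has a finite member, Example \ref{E2} gives $\kappa(\F)=1$. If it has none and is closed under finite intersections, it is $k$-bounded for every $k$, and Lemma \ref{L2} applies.
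\end{proof}

\section{Construction of social welfare orders satisfying $\F$-Pareto and anonymity}\label{S4}

Consider the following two consequences of the axiom of choice. The first is Svensson's theorem on the largest possible domain. The second is a single instance of Szpilrajn's lemma.
\begin{itemize}
\item[(S)] There is a social welfare order on $\R^{\N}$ satisfying anonymity and Pareto.
\item[(L)] Eventual domination on $\N^{\N}$ extends to a strict linear order.
\end{itemize}

\begin{lemma}\label{L5}
Suppose that $(\F,Y)$ codes eventual domination. Then the existence of an $\F$-ethical social welfare order on $Y^{\N}$ is equivalent to each of (S) and (L).
\end{lemma}

A collection $\Gamma$ of infinite subsets of $\N$ is \emph{non-Ramsey} if every infinite set has an infinite subset in $\Gamma$ and another outside $\Gamma$. As is customary in this literature, an order is called \emph{non-constructive} if its existence yields such a collection.

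For $p,q\in\{0,1\}^{\N}$, write $p<_0q$ if $p$ and $q$ differ in a finite non-empty set of places and $p_n<q_n$ at the last of them. This is the order used by \citet{kanovei1998}.

\begin{lemma}\label{L6}
Suppose that there is a complete and transitive relation on $\{0,1\}^{\N}$ under which $p<_0q$ implies $p\prec q$. Then there are a non-Ramsey collection, a non-measurable set and a set without the Baire property. The hypothesis follows from (L).
\end{lemma}

\begin{theorem}\label{T2}
Let $Y$ be infinite and $\F$ arbitrary, or let $Y$ be arbitrary and $\F$ closed under finite intersections. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item One of the explicit formulas \eqref{W1} and \eqref{W2} defines an $\F$-ethical social welfare function on $Y^{\N}$.
\item There is no $\F$-ethical social welfare function on $Y^{\N}$, and the existence of an $\F$-ethical social welfare order is equivalent to (S) and to (L). Any such order yields a non-Ramsey collection, a non-measurable set and a set without the Baire property.
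\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{T1} shows that each such pair with $|Y|\geq2$ falls under Lemma \ref{L1}, Lemma \ref{L2} (with $\cG_j=\F$) or Lemma \ref{L3}. In the last case apply Lemmas \ref{L4}, \ref{L5} and \ref{L6}. If $|Y|=1$, every function is $\F$-ethical.
\end{proof}

Lemmas \ref{L3} and \ref{L5} and Example \ref{E2} also give the following.

\begin{corollary}\label{C1}
Statement (S) is equivalent to the existence of an anonymous social welfare order satisfying any one of the following:
\begin{enumerate}[(a)]
\item Pareto, infinite Pareto or upper asymptotic Pareto on $\{0,1\}^{\N}$;
\item lower asymptotic Pareto or asymptotic density-one Pareto on $\N^{\N}$;
\item almost weak Pareto or weak Pareto on $\Z^{\N}$ or $[0,1]^{\N}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The model without non-Ramsey sets in \citet{mathias1977} is built from an inaccessible cardinal. \citet{shelah1984} showed that if ZF is consistent, then so is ZF+DC together with the statement that every set of reals has the Baire property. Hence the existence of the orders in Theorem \ref{T2}(ii), including those of \citet{dlr2021}, is unprovable in ZF+DC provided only that ZF is consistent.
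\end{remark}

\subsection{Finite domains}

Theorem \ref{T2} does not extend to all pairs $(\F,Y)$, even for very simply defined families.

\begin{theorem}\label{T3}
Let $Y=\{0,1\}$. There are $\sigma$-compact coalition families $\F_1$ and $\F_2$ with the following properties.
\begin{enumerate}[(i)]
\item There is an explicit Borel $\F_1$-ethical social welfare order, but no $\F_1$-ethical social welfare function. Moreover, every subfamily of $\F_1$ with pairwise finite intersections is countable.
\item Under the axiom of choice there is an $\F_2$-ethical social welfare function, but every $\F_2$-ethical social welfare order is non-constructive.
\end{enumerate}
\end{theorem}

The last claim of (i) shows that the condition in Lemma \ref{L3}(c) is not the only obstruction to a representation. Exact criteria for the two properties can still be given, although they are more abstract. The first is a standard separability argument, and the second is an application of a theorem of \citet{kanovei1998}. Write $y\sqsubseteq z$ if $y\sqsubset z$ or $z$ is a finite permutation of $y$.

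\begin{proposition}\label{P1}
Assume the axiom of choice, and let $Y$ be finite.
\begin{enumerate}[(i)]
\item An $\F$-ethical social welfare function exists if and only if $\{(x,y):x\sqsubset y\}$ is a countable union of sets, none of which contains pairs $(x,y)$ and $(x',y')$ with $y\sqsubseteq x'$.
\item Let $\F$ be Borel. A Borel $\F$-ethical social welfare order exists if and only if there is no continuous $\Psi:\{0,1\}^{\N}\to X$ such that $p<_0q$ implies $\Psi(p)\sqsubset\Psi(q)$. If such a $\Psi$ exists, every $\F$-ethical order is non-constructive.
\end{enumerate}
\end{proposition}

\section{Concluding Remarks}\label{S5}

On infinite domains both problems are now solved for every coalitional Pareto axiom. Either an explicit social welfare function exists, or finding an ethical order is the same task as finding a fully Paretian one on $\R^{\N}$. The same is true on finite domains when the coalitions are closed under finite intersections.

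Two questions about finite domains remain. We do not have a combinatorial formula for $\kappa(\F)$ for general $\F$: Proposition \ref{P1} is exact but hard to apply, while Lemmas \ref{L2} and \ref{L3}(c) give only bounds. We also do not know whether the existence of an $\F_2$-ethical order on $\{0,1\}^{\N}$ implies (S).

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
A non-empty set of reals with neither a least nor a greatest element contains a copy of $\Z$. So every non-empty subset of $Y$ has one or the other.

Let $Y_0$ be the set of $a\in Y$ for which $Y\cap(-\infty,a]$ is well ordered. Then $Y_0$ is well ordered. The set $Y\setminus Y_0$ has no strictly increasing sequence, since $Y$ would have a strictly decreasing sequence below its first term. Well ordered and reverse well ordered sets of reals are countable, so we may write $Y=\{a_1,a_2,\dots\}$, with repetitions if necessary.

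Let $\varphi(m)=m/(m+1)$ and $\varphi(\infty)=1$, and define
\begin{equation}\label{W1}
W(x)=\sum_{j=1}^{\infty}2^{-j}\Big[\varphi\big(|\{t:x_t\geq a_j\}|\big)-\varphi\big(|\{t:x_t\leq a_j\}|\big)\Big].
\end{equation}
This function is anonymous. Both terms in each bracket, taken with their signs, are non-decreasing in $x$.

Let $x\leq y$ with $J=\{t:x_t<y_t\}$ cofinite, and let $V=\{x_t:t\in J\}\cup\{y_t:t\in J\}$. If $V$ has a least element $a$, then $a=x_s$ for some $s\in J$. The set $\{t:y_t\leq a\}$ misses $J$, so it is finite and is a proper subset of $\{t:x_t\leq a\}$. If $V$ has a greatest element $a$, then in the same way $\{t:x_t\geq a\}$ is a finite proper subset of $\{t:y_t\geq a\}$. In both cases $W(x)<W(y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
Let $m_j$ be the least number witnessing that $\cG_j$ is $k$-bounded. Write $x\leq^*y$ if $x_t\leq y_t$ for almost all $t$. Write $x\to_jy$ if $x\leq^*y$ and there is $S\in\cG_j$ such that $x_t<y_t$ for almost all $t\in S$.

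There is no chain $x^0\to_jx^1\to_j\dots\to_jx^{m_j}$. Otherwise $k$ of the witnessing sets would have infinite intersection. For a large $t$ in that intersection, the sequence $x^0_t,\dots,x^{m_j}_t$ would be non-decreasing with at least $k$ strict steps, contrary to $|Y|\leq k$.

Let $\rho_j(x)$ be the largest $\ell\geq0$ for which there is a chain $x^0\to_j\dots\to_jx^{\ell}\leq^*x$. Thus $\rho_j(x)<m_j$. Define
\begin{equation}\label{W2}
W(x)=\sum_{j=1}^{\infty}2^{-j}\,\frac{\rho_j(x)}{m_j}.
\end{equation}
Each $\rho_j$ is non-decreasing with respect to $\leq^*$. In particular it ignores finite changes, so $W$ is anonymous. If $x\leq y$ and $\{t:x_t<y_t\}\in\F$, then $x\to_jy$ for some $j$. Any chain counted in $\rho_j(x)$ can then be extended by $y$, so $\rho_j(x)<\rho_j(y)$ and $W(x)<W(y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3}}]
In each case $\Phi(g)$ will improve on $\Phi(f)$ in the required way except at finitely many generations. We repair the exceptions by exchanges with generations whose gain is large. For binary streams, exchanges of this kind appear in \citet{lauwers2010} and \citet{dl2020}.

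The coding property depends only on the order type of $Y$ and passes to supersets of $Y$. It also passes from $Y$ to $-Y$. To see this, put $\tilde f(n)=n^2+2-f(n)$ and use the map $f\mapsto-\Phi(\tilde f)$, noting that $x\sqsubset y$ is equivalent to $-y\sqsubset-x$.

Throughout, suppose that $f(n)<g(n)$ for all $n>n_0$, and write $x=\Phi(f)$ and $y=\Phi(g)$.

\medskip\noindent\underline{Case (a)}. An infinite $Y$ contains a strictly monotone sequence, so we may take $Y=\{0,1,2,\dots\}$. Enlarging the given coalition if necessary, we obtain $S=\{s_1,s_2,\dots\}\in\F$ which is infinite and has infinite complement. Label the generations outside $S$ by the pairs $(n,j)\in\N\times\N$. For any $f\in\N^{\N}$ define
\begin{equation}\label{Pa}
\Phi(f)_{s_n}=f(n),\qquad
\Phi(f)_{(n,j)}=\begin{cases}n&\text{if }j\leq f(n),\\0&\text{if }j>f(n).\end{cases}
\end{equation}
Let $B$ be the finite set $\{s_n:n\leq n_0\}\cup\{(n,j):n\leq n_0,\ j\leq f(n)\}$. Outside $B$ we have $x_t\leq y_t$, with strict inequality on $S\setminus B$. For $n>n_0$, the generation $r_n=(n,g(n))$ lies outside $S\cup B$ and has $x_{r_n}=0$ and $y_{r_n}=n$.

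Choose distinct integers $n(t)>\max\{n_0,x_t\}$ for $t\in B$. Let $x'$ be obtained from $x$ by exchanging coordinates $t$ and $r_{n(t)}$ for each $t\in B$. For $t\in B$ we have $x'_t=0\leq y_t$, and the inequality is strict if $t\in S$, since $g\geq1$. Also $x'_{r_{n(t)}}=x_t<n(t)=y_{r_{n(t)}}$. Hence $x'\leq y$, with strict inequality on all of $S$, and $x\sqsubset y$.

\medskip\noindent\underline{Case (b)}. Take $Y=\Z$. Label all generations by the pairs $(n,j)$ with $1\leq j\leq n^2+1$, and define
\[
\Phi(f)_{(n,j)}=n\big(2f(n)-2j+1\big).
\]
Then $x_t<y_t$ outside the finite set $B$ of generations $(n,j)$ with $n\leq n_0$. For $n>n_0$, the generation $r_n=(n,g(n))$ has $x_{r_n}\leq-n$ and $y_{r_n}=n$. Choose distinct integers $n(t)>\max\{n_0,|x_t|,|y_t|\}$ for $t\in B$, and form $x'$ by exchanges as in case (a). For $t\in B$ we get $x'_t\leq-n(t)<y_t$ and $x'_{r_{n(t)}}=x_t<y_{r_{n(t)}}$. Thus $x'_t<y_t$ for every $t$. Since $\N\in\F$, we have $x\sqsubset y$.

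\medskip\noindent\underline{Case (c)}. Take $Y=\{0,\dots,k-1\}$. We first set aside generations for the exchanges. Being uncountable, $\cC$ has an infinite member. Let $\ell$ be the largest number such that some $\ell$ distinct members of $\cC$ have infinite intersection, so that $1\leq\ell<k$. Fix such members and call their intersection $R$. Let $U_{\emptyset}$ be a non-empty relatively clopen subset of $\cC$ containing none of them. By maximality of $\ell$, every member of $U_\emptyset$ meets $R$ in a finite set.

Next comes a fusion in the manner of \citet{mycielski1964}. Let $f|n=(f(1),\dots,f(n))$ and $K_n=\{f|n:f\in K\}$. We construct integers $N_1<N_2<\cdots$ and, for each $n$, pairwise disjoint non-empty relatively clopen sets $U_\sigma\subset\cC$ for $\sigma\in K_n$. They will satisfy $U_\tau\subset U_\sigma$ whenever $\tau$ extends $\sigma$, and
\begin{equation}\label{fus}
S_1\cap\dots\cap S_k\subset[1,N_n]\quad\text{whenever }S_i\in U_{\sigma_i}\text{ for distinct }\sigma_1,\dots,\sigma_k\in K_n.
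\end{equation}
To build level $n$, split each set of level $n-1$ into $n^2+1$ non-empty clopen pieces, which is possible because $\cC$ is perfect. Then treat the finitely many $k$-tuples of distinct indices in turn. The compact space $U_{\sigma_1}\times\dots\times U_{\sigma_k}$ is the union, over $M\in\N$, of the closed sets on which $S_1\cap\dots\cap S_k\subset[1,M]$. By the Baire category theorem, one of these contains a product of non-empty clopen sets, and we shrink the $U_{\sigma_i}$ to its factors. Later shrinking preserves the inclusion. Finally take $N_n$ larger than all the values of $M$ used and all earlier $N_i$.

For $N_n<t\leq N_{n+1}$ let
\[
V_t=\{\sigma(n):\sigma\in K_n\text{ and }t\text{ belongs to some member of }U_\sigma\}.
\]
By \eqref{fus}, $|V_t|\leq k-1$. Label $R$ by the pairs $(n,j)$ with $1\leq j\leq n^2+1$, and define
\[
\Phi(f)_t=\begin{cases}
|\{v\in V_t:v<f(n)\}|&\text{if }t\notin R\text{ and }N_n<t\leq N_{n+1},\\
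k-1&\text{if }t\in R\text{ has label }(n,j)\text{ with }j\leq f(n),\\
0&\text{otherwise.}
\end{cases}
\]
Each value $f(n)$ affects only finitely many coordinates, and does so monotonically. Hence $x_t\leq y_t$ for almost all $t$.

By compactness there is $S\in\bigcap_nU_{f|n}$. Almost every $t\in S$ lies outside $R$ and satisfies $N_n<t\leq N_{n+1}$ for some $n>n_0$. For such $t$ we have $f(n)\in V_t$, and this element is counted in $y_t$ but not in $x_t$. So the set
\[
B=\{t:x_t>y_t\}\cup\{t\in S:x_t=y_t\}
\]
is finite. Moreover, infinitely many generations $r\notin S$ have $x_r=0$ and $y_r=k-1$, namely almost all those labelled $(n,g(n))$.

Assign two such generations $r,r'$ to each $t\in B$, using none twice. Exchange coordinates $t$ and $r$ in $x$, and coordinates $t$ and $r'$ in $y$. The resulting pairs of utilities at $t$, $r$ and $r'$ are $(0,k-1)$, $(x_t,k-1)$ and $(0,y_t)$. We obtain $x'\leq y'$, with strict inequality on all of $S\in\F$. Thus $x\sqsubset y$.
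\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L4}}]
We use the counting argument of \citet{basu2003}. For $r\in(0,1)$ let $f_r(n)=\lceil rn\rceil$. Both $f_r$ and $f_r+1$ lie in $K$, and $f_r<^*f_r+1<^*f_s$ whenever $r<s$. If $W$ were $\F$-ethical, the open intervals
\[
\big(W(\Phi(f_r)),\,W(\Phi(f_r+1))\big),\qquad r\in(0,1),
\]
would be non-empty and pairwise disjoint. This is impossible, since each contains a rational.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L5}}]
Let (L$_K$) be the statement that there is a complete and transitive relation $\precsim_K$ on $K$ under which $f<^*g$ implies $f\prec_Kg$. Both an $\F$-ethical order and (L) give (L$_K$): the former by comparing $\Phi(f)$ with $\Phi(g)$, and the latter by restriction.

Statement (S) gives an $\F$-ethical order by restriction. It also gives (L). Indeed, take the map \eqref{Pa} with $S$ the even numbers; the argument of case (a) applies to all $f,g\in\N^{\N}$. Compare $f$ and $g$ through their images, and break ties lexicographically.

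It remains to show that (L$_K$) implies (S). We discretize the partial sums used in the overtaking criterion. Fix a strictly increasing $h:\R\to(0,1)$, and define $u:\R^{\N}\to K$ by
\[
u(x)(n)=\Big\lceil n\sum_{t=1}^nh(x_t)\Big\rceil.
\]
A finite permutation of $x$ changes only finitely many values of $u(x)$. If $x\leq y$ and $x\neq y$, there is $\varepsilon>0$ such that $\sum_{t\leq n}(h(y_t)-h(x_t))\geq\varepsilon$ for all large $n$. As $n\varepsilon\geq1$ eventually, it follows that
\begin{equation}\label{dom}
u(x')<^*u(y)\quad\text{for every finite permutation }x'\text{ of }x.
\end{equation}

The relation $\precsim_K$ need not ignore finite changes, so we compare lower sets. Let
\[
\Lambda(x)=\{f\in K:f\precsim_Ku(x')\text{ for some finite permutation }x'\text{ of }x\},
\]
and declare $x\precsim y$ if $\Lambda(x)\subseteq\Lambda(y)$. Of any two downward closed sets of a complete relation, one contains the other. So $\precsim$ is a social welfare order, and it is anonymous by construction. If $x\leq y$ and $x\neq y$, then \eqref{dom} gives $\Lambda(x)\subseteq\Lambda(y)$ and $u(y)\in\Lambda(y)\setminus\Lambda(x)$. Hence $x\prec y$.
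\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L6}}]
Put $v(p)(n)=1+\sum_{i\leq n}2^ip_i$. Then $p<_0q$ implies $v(p)<^*v(q)$, so (L) yields the hypothesis.

Now let $\precsim$ be as in the hypothesis, and let $\bar p=(1-p_n)_n$. As in \citet{lauwers2010}, we compare a sequence with its complement. We build a set $H$ that is invariant under finite changes and contains exactly one of $p$ and $\bar p$ for every $p$.

Let $c$ be an equivalence class modulo finite changes whose members are not eventually constant. Under $<_0$ it has the order type of $\Z$, the successor being binary addition of $1$ with carry. Complementation maps $c$ onto a different class $\bar c$ and reverses $<_0$. Put
\[
c^-=\{p\in c:p\prec\bar p\},\qquad c^+=\{p\in c:\bar p\prec p\}.
\]
If $p<_0q$ and $\bar p\precsim p$, then $\bar q\prec\bar p\precsim p\prec q$. So everything above a point outside $c^-$ is in $c^+$. Equivalently, everything below a point outside $c^+$ is in $c^-$. This leaves three possibilities: $c=c^+$; $c=c^-$; or both $c^-$ and $c^+$ are non-empty. In the third, $c^-$ is a proper non-empty initial segment of $c$, so it has a greatest element $m(c)$. Passing from $c$ to $\bar c$ interchanges the first two possibilities and preserves the third.

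Include $c$ in $H$ if $c=c^+$, or if the third possibility holds and $m(c)$ precedes $m(\bar c)$ lexicographically. Of the two eventually constant classes, include the one that is eventually $1$. Then $H$ is as required.

Complementation is a homeomorphism that preserves coin-tossing measure and maps $H$ onto its complement. If $H$ were measurable it would have measure $1/2$, contrary to the zero--one law. If it had the Baire property it would be meager or comeager by the topological zero--one law \citep[Theorem 8.47]{kechris1995}, which the same symmetry forbids.

Finally, for infinite $T\subset\N$ let $p(T)_n$ be the parity of $|T\cap[1,n]|$. Removing $\min T$ from $T$ changes almost every entry of $p(T)$. So $\Gamma=\{T:p(T)\in H\}$ contains exactly one of $T$ and $T\setminus\{\min T\}$, and it is non-Ramsey.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We identify binary streams with subsets of $\N$. Both families come from one construction.

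Let $\lhd$ be a strict partial order on a space $P$ homeomorphic to $\{0,1\}^{\N}$. Call $p$ and $q$ \emph{comparable} if $p\lhd q$ or $q\lhd p$, so that no point is comparable with itself. Suppose that we have finite strict partial orders $(P_n,\lhd_n)$ and continuous maps $\pi_n:P\to P_n$ such that:
\begin{itemize}
\item[($\alpha$)] if $p\lhd q$, then $\pi_n(p)\lhd_n\pi_n(q)$ for almost all $n$;
\item[($\beta$)] if $\pi_n(p)$ and $\pi_n(q)$ are comparable for almost all $n$, then $p$ and $q$ are comparable.
\end{itemize}
Label the generations by the pairs $(n,D)$, where $D\subset P_n$ has no two comparable elements. Define
\[
S_p=\{(n,D):\pi_n(p)\in D\},\qquad A_p=\{(n,D):d\lhd_n\pi_n(p)\text{ for some }d\in D\},\qquad B_p=A_p\cup S_p.
\]
For $A\subset\N$ let $I(A)=\{p:S_p\subset^*A\}$, and let $\F=\{A:I(A)\neq\emptyset\}$. Each $S_p$ is infinite, so $\F$ is a coalition family. Since $p\mapsto S_p$ is continuous, the set $\{(A,p):p\in I(A)\}$ is $\sigma$-compact, and so is its projection $\F$. We need three facts.
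\begin{itemize}
\item[(F1)] $A_p\cap S_p=\emptyset$, and $p\lhd q$ implies $B_p\subset^*A_q$. The first claim holds by the choice of the sets $D$. The second follows from ($\alpha$) and transitivity.
\item[(F2)] If $S_p\cap S_q$ is finite, then $p$ and $q$ are comparable. Otherwise, by ($\beta$), $(n,\{\pi_n(p),\pi_n(q)\})$ is a generation in both sets for infinitely many $n$.
\item[(F3)] If $A\subset^*B$ and $S_p\subset^*B\setminus A$, then $A\sqsubset B$. Indeed, exchanging the finitely many elements of $A\setminus B$ with elements of $B\setminus A$ turns $A$ into a set $A'\subset B$ with $S_p\subset^*B\setminus A'$.
\end{itemize}
By (F1) and (F3),
\begin{equation}\label{cons}
A_p\sqsubset B_p,\qquad p\lhd q\ \Rightarrow\ A_p\sqsubset A_q,\qquad p\lhd p'\lhd q\ \Rightarrow\ B_p\sqsubset A_q,
\end{equation}
where the last implication uses $S_{p'}\subset^*A_q\setminus B_p$.

\medskip\noindent\underline{Part (i): the family}. Let $P$ be the set of all subsets of $\Q$, with $p\lhd q$ if $p=q\cap(-\infty,r)$ for some $r\in q$. This is a strict partial order in which the predecessors of any point form a chain. Enumerate $\Q=\{r_1,r_2,\dots\}$, and put $Q_n=\{r_1,\dots,r_n\}$ and $Q_0=\emptyset$. Let $P_n$ be the set of subsets of $Q_n$ and let $\pi_n(p)=p\cap Q_n$. Declare $d\lhd_ne$ if $d=e\cap(-\infty,r)$ for some $r\in e\cap Q_{n-1}$. This is again a strict partial order, and ($\alpha$) is immediate.

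For ($\beta$), suppose that $\pi_n(p)$ and $\pi_n(q)$ are comparable for all $n\geq n_0$. The witness $r$ at stage $n$ is the least element of $(p\,\triangle\,q)\cap Q_n$, and it lies in $Q_{n-1}$. So the witness is the same for all $n\geq n_0$. Say $r\in q$. Then $\pi_n(p)=\pi_n(q)\cap(-\infty,r)$ for all $n\geq n_0$, and $p\lhd q$. Let $\F_1$ be the resulting family.

\medskip\noindent\underline{Part (i): there is no function}. We adapt the diagonal argument of \citet{kurepa1956}. Suppose that $W$ is $\F_1$-ethical. By recursion on $\xi<\omega_1$, set $p_\xi=\{a_\eta,b_\eta:\eta<\xi\}$, and let $a_\xi<b_\xi$ be the two rationals of least index in the interval $(W(A_{p_\xi}),W(B_{p_\xi}))$. This interval is non-empty by \eqref{cons}.

We show by induction on $\xi$ that $b_\eta<a_\xi$ for all $\eta<\xi$. The induction hypothesis gives $p_\xi\cap(-\infty,a_\eta)=p_\eta$ and $p_\xi\cap(-\infty,b_\eta)=p_\eta\cup\{a_\eta\}$. Hence $p_\eta\lhd p_\eta\cup\{a_\eta\}\lhd p_\xi$, and \eqref{cons} yields
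\[
b_\eta<W(B_{p_\eta})<W(A_{p_\xi})<a_\xi.
\]
Thus $\xi\mapsto a_\xi$ injects $\omega_1$ into $\Q$, a contradiction.

\medskip\noindent\underline{Part (i): there is an explicit order}. For $C\subset P$ let $U(C)\subset\Q$ be the union of its members. Call $C$ \emph{nested} if each member is an initial segment of $U(C)$. Every $\lhd$-chain is nested, and so is every subset of a nested set. Put
\[
E(C)=\{r\in U(C):U(C)\cap(-\infty,r)\in C\},
\]
and let $\delta(C)$ be $1$ if $U(C)\in C$ and $0$ otherwise. With $\mu(E)=\sum_{r_i\in E}2^{-i}$, define
\[
\theta(C)=\big(\mu(U(C)),\ \mu(E(C))+\delta(C)\big)\in\R^2.
\]
Vectors will be compared lexicographically.

\emph{Claim 1. If $C\subset C'$ are nested and some $p\in C'\setminus C$ is comparable with every member of $C$, then $\theta(C)<\theta(C')$.}

If $U(C)\neq U(C')$, the first coordinate increases. Otherwise call the common union $U$. Then $E(C)\subset E(C')$ and $\delta(C)\leq\delta(C')$. If $p=U$, then $\delta(C)<\delta(C')$. If $p\neq U$, some $q\in C$ is not contained in $p$, so $p\lhd q$. Thus $p=q\cap(-\infty,r)$ with $r\in q$. Since $q$ is an initial segment of $U$, we have $p=U\cap(-\infty,r)$, and so $r\in E(C')\setminus E(C)$.

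\emph{Claim 2. If $I(A)$ is not nested, then $I(\N\setminus A)$ is nested.}

The set $I(A)$ contains distinct incomparable points $p$ and $p'$. By (F2), any $q\in I(\N\setminus A)$ is comparable with both. It cannot lie between them, and it cannot lie above both because its predecessors form a chain. So $q\lhd p$. Hence $I(\N\setminus A)$ is a chain.

Now rank streams by the vector
\[
\Theta(A)=\begin{cases}\big(0,\ \theta(I(A))\big)&\text{if }I(A)\text{ is nested},\\ \big(1,\ -\theta(I(\N\setminus A))\big)&\text{otherwise}\end{cases}
\]
in $\R^3$. This order ignores finite changes, so it is anonymous. Let $A\subset B$ with $S_p\subset^*B\setminus A$. Then $p$ lies in $I(B)$ and in $I(\N\setminus A)$. By (F2), it is comparable with every member of $I(A)$ and of $I(\N\setminus B)$, and so belongs to neither. There are three cases.
\begin{itemize}
\item If $I(B)$ is nested, so is $I(A)$, and Claim 1 applies to $I(A)\subset I(B)$.
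\item If $I(A)$ is nested and $I(B)$ is not, the first coordinate of $\Theta$ increases.
\item If neither is nested, Claims 2 and 1 give $\theta(I(\N\setminus B))<\theta(I(\N\setminus A))$.
\end{itemize}
In each case $\Theta(A)<\Theta(B)$, so the order is $\F_1$-ethical.

The sets $\{A:r\in U(I(A))\}$ are projections of $\sigma$-compact sets. So is $\{A:I(A)\text{ is not nested}\}$, since that condition says that there are $p,q\in I(A)$ and rationals $r<r'$ with $r\in q\setminus p$ and $r'\in p$. Hence $U(I(A))$ is a Borel function of $A$, and consequently so are $E(I(A))$, $\delta(I(A))$ and $\Theta(A)$.

Finally, let $\mathcal A\subset\F_1$ have pairwise finite intersections. For each $A\in\mathcal A$ select a point of $I(A)$, say the lexicographically least point of the first non-empty compact set $\{p:S_p\setminus A\subset[1,M]\}$. By (F2) the selected points are distinct and form a chain $C$. Every member of $C$ is $U(C)$ or has the form $U(C)\cap(-\infty,r)$ with $r\in\Q$. So $C$ and $\mathcal A$ are countable.

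\medskip\noindent\underline{Part (ii)}. Let $P=\{0,1\}^{\N}$ with the order $<_0$. Let $P_n=\{0,1\}^n$ and $\pi_n(p)=(p_1,\dots,p_n)$. Declare $d\lhd_ne$ if $d_n=e_n$ and $\sum_i2^id_i<\sum_i2^ie_i$. Condition ($\alpha$) is immediate. The hypothesis of ($\beta$) forces $p\neq q$ and $p_n=q_n$ for almost all $n$, so ($\beta$) holds too. Let $\F_2$ be the resulting family.

Given an $\F_2$-ethical order, compare $p$ and $q$ by comparing $A_p$ and $A_q$. By \eqref{cons}, Lemma \ref{L6} applies, so the order is non-constructive.

On the other hand, the axiom of choice gives a set meeting each class modulo finite changes exactly once. Flipping a fixed finite set of coordinates produces another such set, and the countably many sets $Z_1,Z_2,\dots$ obtained in this way cover $P$. No two points of $Z_j$ are comparable. By (F2), any two members of $\cG_j=\{A:I(A)\cap Z_j\neq\emptyset\}$ have infinite intersection. Thus $\F_2=\bigcup_j\cG_j$ with each $\cG_j$ $2$-bounded, and Lemma \ref{L2} provides a social welfare function.
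\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
(i) If $W$ is $\F$-ethical, the sets $\{(x,y):x\sqsubset y,\ W(x)<r<W(y)\}$ for $r\in\Q$ are as required. Conversely, given such sets $E_1,E_2,\dots$, let
\[
U_j=\{z:y\sqsubseteq z\text{ for some }(x,y)\in E_j\}.
\]
Each $U_j$ is closed upward under $\sqsubseteq$. If $(x,y)\in E_j$, then $y\in U_j$ and $x\notin U_j$. Hence $\sum_j2^{-j}\mathbf 1_{U_j}$ is $\F$-ethical.

(ii) If $\Psi$ exists, any $\F$-ethical order can be pulled back along $\Psi$ to satisfy the hypothesis of Lemma \ref{L6}. If the order were Borel, the set $H$ built in that proof would be Borel, since its definition quantifies only over finite changes. This is impossible, as $H$ is not measurable.

For the converse we use the following consequence of \citet[Theorem 3]{kanovei1998}. For every Borel partial order on $\N^{\N}$, either there is a strictly increasing Borel map $h$ into $\{0,1\}^{\gamma}$, ordered lexicographically, for some countable ordinal $\gamma$, or there is a continuous order-preserving injection of $(\{0,1\}^{\N},\leq_0)$ into the partial order.

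Regard $X$ as a closed subset of $\N^{\N}$, and apply this to the union of $\sqsubset$ with equality. Every point of $\{0,1\}^{\N}$ is $<_0$-comparable with another, so an injection as in the second alternative takes its values in $X$ and is a map $\Psi$. If there is no $\Psi$, we therefore obtain $h$. Declare $x\precsim y$ if for every finite permutation $x'$ of $x$ there is a finite permutation $y'$ of $y$ with $h(x')\leq h(y')$. This relation is Borel, complete, transitive and anonymous. If $x\sqsubset y$, then $h(x')<h(y')$ for all such $x'$ and $y'$, so $x\prec y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Basu and Mitra(2003)]{basu2003}
K. Basu and T. Mitra. Aggregating infinite utility streams with intergenerational equity: the impossibility of being Paretian. \emph{Econometrica}, 71:1557--1563, 2003.

\bibitem[Crespo et al.(2009)]{crespo2009}
J. A. Crespo, C. N\'u\~nez, and J. P. Rinc\'on-Zapatero. On the impossibility of representing infinite utility streams. \emph{Economic Theory}, 40:47--56, 2009.

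\bibitem[Diamond(1965)]{diamond1965}
P. A. Diamond. The evaluation of infinite utility streams. \emph{Econometrica}, 33:170--177, 1965.

\bibitem[Dubey(2011)]{dubey2011}
R. S. Dubey. Fleurbaey--Michel conjecture on equitable weak Paretian social welfare order. \emph{Journal of Mathematical Economics}, 47:434--439, 2011.

\bibitem[Dubey and Laguzzi(2020)]{dl2020}
R. S. Dubey and G. Laguzzi. Social welfare relations and irregular sets. arXiv:2004.10843, 2020.

\bibitem[Dubey and Laguzzi(2026)]{dl2026}
R. S. Dubey and G. Laguzzi. A social welfare function satisfying anonymity and almost weak Pareto. arXiv:2610.05253, 2026.

\bibitem[Dubey and Mitra(2011)]{dm2011}
R. S. Dubey and T. Mitra. On equitable social welfare functions satisfying the weak Pareto axiom: a complete characterization. \emph{International Journal of Economic Theory}, 7:231--250, 2011.

\bibitem[Dubey et al.(2020)]{dlr2020}
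R. S. Dubey, G. Laguzzi, and F. Ruscitti. On the representation and construction of equitable social welfare orders. arXiv:2010.08044, 2020.

\bibitem[Dubey et al.(2021)]{dlr2021}
R. S. Dubey, G. Laguzzi, and F. Ruscitti. On social welfare orders satisfying anonymity and asymptotic density-one Pareto. \emph{Mathematical Social Sciences}, 111:26--33, 2021. arXiv:2008.05879.

\bibitem[Fatalini and Serafin(2026)]{fs2026}
A. Fatalini and L. Serafin. There can be equitable social welfare orders but no fair voting system. arXiv:2610.28269, 2026.

\bibitem[Horn and Tarski(1948)]{ht1948}
A. Horn and A. Tarski. Measures in Boolean algebras. \emph{Transactions of the American Mathematical Society}, 64:467--497, 1948.

\bibitem[Kanovei(1998)]{kanovei1998}
V. Kanovei. When a partial Borel order is linearizable. \emph{Fundamenta Mathematicae}, 155:301--309, 1998. arXiv:math/9704207.

\bibitem[Kechris(1995)]{kechris1995}
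A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kurepa(1956)]{kurepa1956}
G. Kurepa. Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es. \emph{Comptes Rendus de l'Acad\'emie des Sciences, Paris}, 242:2202--2203, 1956.

\bibitem[Lauwers(2010)]{lauwers2010}
L. Lauwers. Ordering infinite utility streams comes at the cost of a non-Ramsey set. \emph{Journal of Mathematical Economics}, 46:32--37, 2010.

\bibitem[Mathias(1977)]{mathias1977}
A. R. D. Mathias. Happy families. \emph{Annals of Mathematical Logic}, 12:59--111, 1977.

\bibitem[Mycielski(1964)]{mycielski1964}
J. Mycielski. Independent sets in topological algebras. \emph{Fundamenta Mathematicae}, 55:139--147, 1964.

\bibitem[Petri(2019)]{petri2019}
H. Petri. Asymptotic properties of welfare relations. \emph{Economic Theory}, 67:853--874, 2019.

\bibitem[Serafin(2024)]{serafin2024}
L. Serafin. On strongly-equitable social welfare orders without the axiom of choice. arXiv:2406.08684, 2024.

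\bibitem[Shelah(1984)]{shelah1984}
S. Shelah. Can you take Solovay's inaccessible away? \emph{Israel Journal of Mathematics}, 48:1--47, 1984.

\bibitem[Svensson(1980)]{svensson1980}
L.-G. Svensson. Equity among generations. \emph{Econometrica}, 48:1251--1256, 1980.

\bibitem[Zame(2007)]{zame2007}
W. R. Zame. Can intergenerational equity be operationalized? \emph{Theoretical Economics}, 2:187--202, 2007.

\end{thebibliography}

\end{document}
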